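\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\ex}{{\rm ex}}

\title{On the random Tur\'an number of odd linear cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_k^{(r)}$ be the $r$-uniform linear cycle of length $k$. The size of a largest $C_k^{(r)}$-free subgraph of the random hypergraph $G_{n,p}^{(r)}$ is understood for even $k$ and $r\ge4$, and for $k=3$. For odd $k\geq5$ it is open. The best known method for lower bounds goes through the Sidorenko gap $s(C_k^{(r)})$, which measures how much rarer the cycle can be in a hypergraph than in a random one of equal density. We determine this gap within a factor of $12/5$ for all $r\ge3$ and all odd $k\ge5$. In particular, it has order $1/(rk)$. This yields explicit polynomial lower bounds on the random Tur\'an number of every odd linear cycle. The main ingredient is an algebraic construction, based on rank-metric codes, which takes the place of the conjectured dense hypergraphs of large girth.
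\end{abstract}

\section{Introduction}

For $r$-uniform hypergraphs ($r$-graphs) $G$ and $F$, let $\ex(G,F)$ be the largest number of edges in a subgraph of $G$ with no copy of $F$. We take $G$ to be the binomial random $r$-graph $G_{n,p}^{(r)}$, and $F$ to be the linear cycle $C_k^{(r)}$. This cycle has $k$ core vertices $v_1,\dots,v_k$, and its $j$th edge consists of $v_j$, $v_{j+1}$ (indices modulo $k$) and $r-2$ vertices that lie in no other edge.

When $F$ is not $r$-partite, $\ex(G_{n,p}^{(r)},F)$ is described by the theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. Linear cycles with $r\geq3$ are $r$-partite, so these theorems do not give the order of magnitude. Building on the work of Morris and Saxton~\cite{MS} for graphs, Mubayi and Yepremyan~\cite{MY} and Nie~\cite{Nie1} settled the even case for $r\ge4$.

\begin{theorem}[\cite{MY,Nie1}]\label{thm:even}
If $r\geq4$, $k\geq4$ is even and $p\geq n^{-(r-1)+\frac1{k-1}}$, then a.a.s.
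$$\ex\left(G_{n,p}^{(r)},C_k^{(r)}\right)=n^{o(1)}\max\left\{n^{1+\frac1{k-1}},\ pn^{r-1}\right\}.$$
\end{theorem}

The first term comes from the deletion method and the second from the edges through one vertex. Mubayi and Yepremyan left odd cycles open and expected them to behave differently. For $k=3$ the answer is known, and the first term is replaced by $p^{1/(2r-3)}n^2$~\cite{NSV,Nie2}.

Nie and Spiro~\cite{NS} traced this difference to the failure of Sidorenko's inequality. Write $\rho(H)$ for the edge density of $H$ and $t_F(H)$ for the homomorphism density of $F$ in $H$. The \emph{Sidorenko gap} of $F$ is
$$s(F)=\sup\left\{s:\ t_F(H)=\rho(H)^{e(F)+s}>0\text{ for some $r$-graph }H\right\}.$$
They showed that a positive gap makes $\ex(G_{n,p}^{(r)},F)$ grow like a power of $p$ where the deletion bound is flat, with an exponent given by $s(F)$. Even linear cycles have gap $0$, and $s(C_3^{(r)})=1/(r-2)$. For longer odd cycles, Conlon, Lee and Sidorenko~\cite{CLS} proved that the gap is positive, and Nie and Spiro~\cite{NS} proved that $s(C_{2\ell+1}^{(r)})\le(2\ell-1)/(r-2)$. Related lower bounds on the number of odd cycles appear in~\cite{GSW,MSo,DHNS}. We know of no earlier lower bound on $s(C_{2\ell+1}^{(r)})$ that is polynomial in $1/\ell$.

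The natural candidates for $H$ are hypergraphs of large girth. Suppose that $H$ has $N$ vertices, degrees of order $d$, and no Berge cycle of length at most $2\ell+1$. Then there are $O(Nd^\ell)$ homomorphisms from $C_{2\ell+1}^{(r)}$ to $H$, against order $d^{2\ell+1}$ in a random hypergraph. So $H$ is useful only if $N<d^{\ell+1}$. It is conjectured that $N=d^{\ell+o(1)}$ is possible (see~\cite{SV}). But for large $\ell$ the best known constructions need $N$ about $d^{3\ell/2}$, even for graphs, and so they give nothing.

In this paper we avoid the girth problem. For every $\ell$ we construct linear $r$-graphs with $N=O(d^{\ell+1/2})$ that still admit only $O(Nd^\ell)$ homomorphisms from $C_{2\ell+1}^{(r)}$. They contain short cycles, but not too many. They give about half of the gap that the girth conjecture would give, and no hypergraph can give more than that conjecture does. The idea is described at the start of Section~\ref{sec:proof}.

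\section{Notation}

We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. An $r$-graph is \emph{linear} if distinct edges share at most one vertex. A \emph{homomorphism} from $F$ to $H$ is a map $V(F)\to V(H)$ taking edges to edges, and $\hom(F,H)$ is the number of such maps. We put
$$t_F(H)=\frac{\hom(F,H)}{v(H)^{v(F)}},\qquad \rho(H)=\frac{r!\,e(H)}{v(H)^r}.$$
An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$. Implicit constants may depend on $r$, $\ell$ and, where it occurs, $\eps$. Shannon entropy and mutual information are denoted by $\Ent$ and $\Inf$, and logarithms are natural.

\section{Main result}

\begin{theorem}\label{thm:gap}
For all $r\geq3$ and $\ell\geq2$,
$$\frac{1}{(r-1)(2\ell+1)-2}\ \le\ s\left(C_{2\ell+1}^{(r)}\right)\ \le\ \frac1{(r-1)\ell-1}.$$
Moreover, $s(C_5^{(r)})\geq \frac{2}{7r-10}$.
\end{theorem}

The upper bound is at most $12/5$ times the lower bound for $\ell\geq3$, and at most $11/6$ times the improved lower bound for $\ell=2$. The ratio tends to $2$ as $\ell\to\infty$, uniformly in $r$. The lower bounds are the contribution of this paper. The upper bound is a short entropy computation, included to show how good they are.

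The same constructions give the following bound in random hypergraphs.

\begin{theorem}\label{thm:random}
Let $r\geq3$ and $\ell\geq2$, and put $g=(r-1)(2\ell+1)-2$ and $p_0=n^{-(r-1)+\frac1{2\ell}}$. There is $c>0$ such that for $p\geq p_0$, a.a.s.
$$\ex\left(G_{n,p}^{(r)},C_{2\ell+1}^{(r)}\right)\geq c\,n^{1+\frac1{2\ell}}\left(\frac p{p_0}\right)^{\frac1{2\ell g+1}}.$$
For $\ell=2$, the exponent $\frac1{2\ell g+1}$ can be replaced by any constant smaller than $\frac1{14r-19}$.
\end{theorem}

This bound is of larger order than both terms in the formula of Theorem~\ref{thm:even} whenever
$$p_0\ll p\ll n^{-(r-2)+\frac1{2\ell}+\frac1{2\ell g}}.$$

There is also a consequence for graphs. Conlon, Fox, Sudakov and Zhao~\cite{CFSZ} proved that an $n$-vertex graph with $o(n^2)$ five-cycles can be made triangle-free by deleting $o(n^{3/2})$ edges. They showed that $n^2$ cannot be replaced by $n^{2.442}$. We lower this exponent.

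\begin{corollary}\label{cor:removal}
For every $\eps>0$ and infinitely many $n$, there is an $n$-vertex graph with $\Omega(n^{3/2})$ edge-disjoint triangles and only $O(n^{9/4+\eps})$ five-cycles.
\end{corollary}

\section{Tools}

We use Moore's determinant, Behrend's construction for several equations at once, and the Efron--Stein inequality.

\begin{lemma}[{\cite[Lemma 3.51]{LN}}]\label{lem:moore}
Let $b_1,\dots,b_m$ be elements of a finite extension of $\F_q$ that are linearly independent over $\F_q$. For every $i_0\geq0$, the matrix $\big(b_a^{q^i}\big)$, with $1\le a\le m$ and $i_0\le i<i_0+m$, is nonsingular.
\end{lemma}

\begin{lemma}[\cite{Beh,EFR}]\label{lem:behrend}
Fix $r$. Every interval of $L$ integers has a subset $A$ of size $L^{1-o(1)}$ with the following property. If $x,y,z\in A$ and $\alpha x+\beta y=(\alpha+\beta)z$ for some integers $1\le\alpha,\beta\le r$, then $x=y=z$.
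\end{lemma}

\begin{lemma}[{\cite[Section 3.1]{BLM}}]\label{lem:ES}
Let $Z$ be a bounded function of independent random variables $\xi_1,\dots,\xi_m$. For each $i$, let $Z_i$ be a bounded function of the variables other than $\xi_i$. Then ${\rm Var}(Z)\le\sum_i\E(Z-Z_i)^2$.
\end{lemma}

\section{Proof}\label{sec:proof}

Throughout, $k=2\ell+1$ and $C=C_k^{(r)}$. We use the construction of Ruzsa and Szemer\'edi~\cite{RS}, which turns a subset $S$ of a vector space into a linear $r$-graph. Homomorphisms from $C$ then correspond to solutions of $k$-term linear equations in $S$. We need a large set $S$ for which every such equation has only $O(|S|^\ell)$ solutions.

We take $S$ to be the graph of a system of quadratic maps on a finite field. The maps are chosen so that any solution makes a certain symmetric matrix vanish. A solution therefore gives a totally isotropic subspace of a nondegenerate $k$-dimensional space. Such a subspace has dimension at most $\ell$ because $k$ is odd, and this rounding down is the source of the saving. The maps are those that define symmetric rank-metric codes~\cite{Schm}, and the step using Lemma~\ref{lem:moore} is the minimum distance argument of Delsarte~\cite{Del} and Gabidulin~\cite{Gab}. Related maps occur in Dumer's codes of small distance~\cite{Dum}. For $k=5$ we do better by combining a set of points in general position with Behrend's construction.

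Call $s>0$ \emph{attainable} if there are a constant $K$ and nonempty $r$-graphs $H_1,H_2,\dots$ such that
\begin{equation}\label{eq:att}
\rho(H_i)\to0,\qquad \rho(H_{i+1})\geq\rho(H_i)/K,\qquad t_C(H_i)\le K\rho(H_i)^{k+s}.
\end{equation}
Since $C$ is $r$-partite, $t_C(H_i)>0$. Hence $s(C)\geq s$ for every attainable $s$.

\subsection{From equations to hypergraphs}

Let $q>r$ be prime, let $V$ be a finite vector space over $\F_q$, and let $S\subseteq V$ be nonempty. Call $(c_1,\dots,c_k)\in\mathbb Z^k$ \emph{admissible} if $0<|c_j|<r$ for all $j$ and $\sum_jc_j=0$. Let $Z(S)$ be the maximum, over admissible vectors, of the number of solutions of
\begin{equation}\label{eq:main}
c_1s_1+\dots+c_ks_k=0,\qquad s_1,\dots,s_k\in S.
\end{equation}
Let $H(S)$ be the $r$-graph on $[r]\times V$ whose edges are the sets $\{(i,x+is):i\in[r]\}$ with $x\in V$ and $s\in S$.

\begin{lemma}\label{lem:cayley}
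The $r$-graph $H=H(S)$ is linear and has $|V||S|$ edges. Moreover, $\hom(C,H)=O(|V|Z(S))$,
$$\rho(H)=\Theta\left(\frac{|S|}{|V|^{r-1}}\right)\qquad\text{and}\qquad t_C(H)=O\left(\rho(H)^k\cdot\frac{|V|Z(S)}{|S|^k}\right).$$
\end{lemma}

\begin{proof}
If $(i,y)$ and $(i',y')$ are distinct vertices of the edge given by $(x,s)$, then $i\ne i'$ and $y'-y=(i'-i)s$. This determines $s$ and then $x$. So $H$ is linear with $|V||S|$ edges, and the estimate for $\rho(H)$ follows.

Suppose that a homomorphism maps the core vertex $v_j$ to $(i_j,y_j)$, and put $c_j=i_{j+1}-i_j$. The vector $(c_j)$ is admissible, and $y_{j+1}-y_j=c_js_j$ for some $s_j\in S$. Summing over $j$ gives~\eqref{eq:main}. So there are at most $r^k|V|Z(S)$ choices for the images of the core vertices. By linearity, each choice extends in at most $((r-2)!)^k$ ways. Dividing by $v(H)^{k(r-1)}$ gives the bound on $t_C(H)$.
\end{proof}

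\subsection{Cycles of every odd length}

Fix a prime $q$ with $r<q\le 2r$. For an integer $h\geq\ell$, put $d=q^{2h}$ and
$$V=\F_{q^{2h}}\times\F_{q^h}\times\F_{q^{2h}}^{\,\ell-1},\qquad
S=\left\{\left(x,\ x^{1+q^h},\ x^{1+q^{h+1}},\ \dots,\ x^{1+q^{h+\ell-1}}\right):x\in\F_{q^{2h}}\right\}.$$
The second coordinate of a point of $S$ is a norm, so it does lie in $\F_{q^h}$. We have $|S|=d$ and $|V|=d^{\ell+1/2}$.

\begin{lemma}\label{lem:rank}
$Z(S)\le q^{k(\ell-1)}d^{\ell}$.
\end{lemma}

\begin{proof}
Fix an admissible vector and a solution of~\eqref{eq:main}, and let $x_j$ be the first coordinate of $s_j$. Then $\sum_jc_jx_j=0$, and
\begin{equation}\label{eq:quad}
\sum_{j=1}^kc_jx_j^{1+q^i}=0
\end{equation}
for $h\le i\le h+\ell-1$. Raising~\eqref{eq:quad} to the power $q^{2h-i}$ gives the same equation with $2h-i$ in place of $i$. So~\eqref{eq:quad} holds for the $2\ell-1$ consecutive integers $i$ with $|i-h|\le\ell-1$.

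Put $y_j=x_j-x_k$. Since $\sum_jc_j=0$ and $\sum_jc_jx_j=0$, expanding the powers shows that the $y_j$ also satisfy $\sum_jc_jy_j=0$ and~\eqref{eq:quad}. Let $m$ be the dimension of their span over $\F_q$. As $y_k=0$ and the other $2\ell$ elements satisfy a nontrivial relation, $m\le2\ell-1$. We will show that in fact $m\le\ell-1$.

Choose a basis $b_1,\dots,b_m$ of the span, and write $y_j=\sum_a\alpha_{ja}b_a$ with $\alpha_{ja}\in\F_q$. Let $\alpha_a=(\alpha_{1a},\dots,\alpha_{ka})\in\F_q^k$. Give $\F_q^k$ the nondegenerate symmetric bilinear form $\langle u,u'\rangle=\sum_jc_ju_ju'_j$. Then~\eqref{eq:quad} for the $y_j$ reads
$$\sum_{a'=1}^m\left(\sum_{a=1}^m\langle\alpha_a,\alpha_{a'}\rangle\,b_a\right)b_{a'}^{q^i}=0.$$
This holds for at least $m$ consecutive values of $i$, so each inner sum vanishes by Lemma~\ref{lem:moore}. As the $b_a$ are independent over $\F_q$, we get $\langle\alpha_a,\alpha_{a'}\rangle=0$ for all $a,a'$.

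Let $\mathbf 1\in\F_q^k$ be the all-ones vector. We have $\langle\mathbf1,\mathbf1\rangle=\sum_jc_j=0$, and $\langle\mathbf1,\alpha_a\rangle=0$ because $\sum_jc_jy_j=0$. So $W={\rm span}(\mathbf1,\alpha_1,\dots,\alpha_m)$ is contained in $W^\perp$, and hence $\dim W\le\lfloor k/2\rfloor=\ell$. The $\alpha_a$ are independent, since the $y_j$ span a space of dimension $m$. Their last coordinates are zero, so $\mathbf1$ is not in their span. Thus $m+1=\dim W\le\ell$.

Every solution can therefore be specified as follows. Choose $x_k$, then choose $\ell-1$ field elements whose span contains all the $y_j$, and then choose each $y_j$ in that span. There are at most $d\cdot d^{\ell-1}\cdot q^{k(\ell-1)}$ ways to do this.
\end{proof}

\begin{proposition}\label{prop:general}
The number $1/g$ is attainable, where $g=(r-1)(2\ell+1)-2$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:cayley} and~\ref{lem:rank}, the $r$-graph $H=H(S)$ satisfies
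$$\rho(H)=\Theta\left(d^{1-(r-1)(\ell+1/2)}\right)=\Theta(q^{-gh})$$
and
$$\frac{t_C(H)}{\rho(H)^k}=O\left(\frac{d^{\ell+1/2}\,d^\ell}{d^{2\ell+1}}\right)=O(q^{-h})=O\left(\rho(H)^{1/g}\right).$$
Letting $h=\ell,\ell+1,\dots$ gives~\eqref{eq:att}.
\end{proof}

\subsection{The five-cycle}

In this subsection $k=5$ and $q$ is a large prime. Let $U$ be the subgroup of $\F_{q^6}^*$ of order $q^2-q+1$, and let $V=\F_q\times\F_{q^6}$. The next lemma says that $U$ gives a so-called $5$-general set in ${\rm PG}(6,q)$. The set is a hyperplane section of the Desarguesian ovoid. Such sets are studied by Pavese~\cite{Pav}, and we claim no novelty for the lemma.

\begin{lemma}\label{lem:five}
If $u_1,\dots,u_5\in U$ are distinct, then the vectors $(1,u_j)\in V$ are linearly independent over $\F_q$.
\end{lemma}

\begin{proof}
Suppose that $\sum_j\gamma_j(1,u_j)=0$ with $\gamma_j\in\F_q$ not all zero. Then $\sum_j\gamma_j=0$ and $\sum_j\gamma_ju_j^{q^i}=0$ for every $i$. Since $q^2-q+1$ divides both $q^3+1$ and $q^4+q^2+1$, every $u\in U$ satisfies
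\begin{equation}\label{eq:U}
u\cdot u^{q^3}=1\qquad\text{and}\qquad u\cdot u^{q^2}\cdot u^{q^4}=1.
\end{equation}
So on $U$, each multilinear monomial in $u,u^{q^2},u^{q^4}$ equals either $1$ or some fixed conjugate $u^{q^i}$. It follows that $\sum_j\gamma_j\Phi(u_j)=0$ for
$$\Phi(u)=(u-u_3)(u-u_4)^{q^2}(u-u_5)^{q^4}.$$
That is, $\gamma_1\Phi(u_1)+\gamma_2\Phi(u_2)=0$, where $\Phi(u_1),\Phi(u_2)\ne0$. The same holds after any permutation of the indices, so all the $\gamma_j$ are nonzero.

Put $R_j=(u_1-u_j)/(u_2-u_j)$ for $j=3,4,5$. We have shown that $R_3R_4^{q^2}R_5^{q^4}=-\gamma_2/\gamma_1$, and this remains true when $3,4,5$ are permuted. Comparing these equations shows that the cross-ratios $R_4/R_3$ and $R_5/R_3$ are fixed by $x\mapsto x^{q^2}$. They are also fixed by $x\mapsto x^{q^3}$, because this map inverts each $u_j$ and inversion preserves cross-ratios. So they lie in $\F_q$. Hence there is a M\"obius transformation $\varphi$ over $\F_{q^6}$ that maps five points of the projective line over $\F_q$ to $u_1,\dots,u_5$.

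Let $\varphi_i$ be obtained from $\varphi=\varphi_0$ by raising its coefficients to the power $q^i$. By~\eqref{eq:U}, the rational functions $\varphi_0\varphi_3$ and $\varphi_0\varphi_2\varphi_4$ equal $1$ at five points. They have degree at most $3$, so both are identically $1$. Let $z$ be the zero of $\varphi_0$ on the projective line over $\F_{q^6}$. The first identity shows that the pole of $\varphi_0$ is $z^{q^3}$, and so the pole of $\varphi_i$ is $z^{q^{i+3}}$. The second shows that $z$ is a pole of $\varphi_2$ or of $\varphi_4$, so $z=z^{q^5}$ or $z=z^{q^7}$. In either case $z^q=z$. Then $z$ is both the zero and the pole of $\varphi_0$, a contradiction.
\end{proof}

Fix $0<\eps<1/5$ and put $L=\lfloor q/(10r)\rfloor$. For large $q$, Lemma~\ref{lem:behrend} gives a set $A$ of exactly $\lfloor q^{1-\eps}\rfloor$ integers in $[L,L+L/(3r)]$ with the property stated there. Let
$$S=\{(a,au):a\in A,\ u\in U\}\subseteq V.$$
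Then $|S|=\Theta(q^{3-\eps})$ and $|V|=q^7$.

\begin{lemma}\label{lem:pent}
$Z(S)=O(q^6)$.
\end{lemma}

\begin{proof}
Fix an admissible vector and a solution $s_j=a_j(1,u_j)$ of~\eqref{eq:main}. Partition the five indices according to the value of $u_j$. By Lemma~\ref{lem:five}, each class $J$ satisfies
\begin{equation}\label{eq:class}
\sum_{j\in J}c_ja_j\equiv0\pmod q.
\end{equation}
Each term is nonzero modulo $q$, so no class is a singleton. If there is only one class, then we have at most $|U||A|^4\le q^6$ solutions.

Otherwise there are two classes, of sizes $2$ and $3$. The sums in~\eqref{eq:class} then have absolute value at most $6rL<q$, so they vanish as integers. Let $\{j,j'\}$ be the smaller class. The sum $c_ja_j+c_{j'}a_{j'}=0$ differs from $(c_j+c_{j'})L$ by less than $L$. Hence $c_j+c_{j'}=0$ and $a_j=a_{j'}$. The three remaining coefficients are nonzero and sum to zero, so two of them have the same sign. By the choice of $A$, the three remaining values of $a$ are equal. This case gives at most $\binom52|U|^2|A|^2=O(q^6)$ solutions.
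\end{proof}

\begin{proposition}\label{prop:five}
For $k=5$ and $0<\eps<1/5$, the number $\frac{2-5\eps}{7r-10+\eps}$ is attainable.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:cayley} and~\ref{lem:pent}, the $r$-graph $H=H(S)$ satisfies
$$\rho(H)=\Theta\left(q^{-(7r-10+\eps)}\right)\qquad\text{and}\qquad\frac{t_C(H)}{\rho(H)^5}=O\left(\frac{q^7\,q^6}{q^{15-5\eps}}\right)=O\left(q^{-2+5\eps}\right).$$
Let $q$ run through all large primes. Consecutive primes differ by a factor of at most $2$, so~\eqref{eq:att} holds.
\end{proof}

Propositions~\ref{prop:general} and~\ref{prop:five} prove the lower bounds in Theorem~\ref{thm:gap}.

\begin{proof}[Proof of Corollary~\ref{cor:removal}]
We may assume that $\eps<1/5$. Take $r=3$, and let $\Gamma$ be the graph of pairs covered by the edges of $H(S)$. It has $3q^7$ vertices and $\Theta(q^{10-\eps})$ edge-disjoint triangles. Each of its closed walks of length $5$ extends to a homomorphism from $C_5^{(3)}$, so there are $O(q^{13})$ such walks.

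Replace each vertex of $\Gamma$ by an independent set of size $b=\lceil q^{1+2\eps}\rceil$, and each edge by a complete bipartite graph. The new graph has $n=\Theta(q^{8+2\eps})$ vertices. A Latin square splits each blown-up triangle into $b^2$ edge-disjoint triangles, giving $\Theta(q^{12+3\eps})=\Theta(n^{3/2})$ in total. The number of five-cycles is $O(q^{13}b^5)=O(q^{18+10\eps})=O(n^{9/4+\eps})$.
\end{proof}

\subsection{Subgraphs of the random hypergraph}

The following is the random homomorphism argument of Nie and Spiro~\cite{NS}. We give it in a form that loses only a constant factor.

\begin{proposition}\label{prop:transfer}
If $s$ is attainable, then there is $c>0$ such that for $p\geq p_0=n^{-(r-1)+\frac1{2\ell}}$, a.a.s.
$$\ex\left(G_{n,p}^{(r)},C\right)\geq c\,n^{1+\frac1{2\ell}}(p/p_0)^{\frac s{2\ell+s}}.$$
\end{proposition}

\begin{proof}
Put $\Delta=pn^{r-1}$ and $D=(n\Delta^s)^{1/(2\ell+s)}$. The required bound is $cnD$, and $p\geq p_0$ gives $1\le D\le\Delta$. Take $K$ and $H_i$ as in~\eqref{eq:att}. Fix $0<\eta<\rho(H_1)$ with $4\,r!\,K\eta^{2\ell+s}\le1$. Let $H$ be the first of the $H_i$ whose density $\rho$ is at most $\eta D/\Delta$. Then $\rho\geq\eta D/(K\Delta)$.

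Let $f:[n]\to V(H)$ be a uniformly random map, independent of $G=G_{n,p}^{(r)}$. Let $G'$ consist of the edges of $G$ that $f$ maps to edges of $H$. Let $X$ count the edges of $G'$, and let $Y$ count the copies of $C$ in $G'$. For large $n$,
$$\E X=\binom nrp\rho\geq\frac{n\rho\Delta}{2\,r!}\qquad\text{and}\qquad\E Y\le n^{k(r-1)}p^kt_C(H)\le K\rho^s(\rho\Delta)^{2\ell+1}.$$
Therefore
$$\frac{\E Y}{\E X}\le\frac{2\,r!\,K\rho^{2\ell+s}\Delta^{2\ell}}{n}\le2\,r!\,K\eta^{2\ell+s}\le\frac12.$$
Deleting one edge from each copy of $C$ in $G'$ shows that $Z=\ex(G,C)$ satisfies $\E Z\geq\E X/2=\Omega(nD)$.

For an $r$-set $e$, let $Z_e=\ex(G-e,C)$. Then $Z-Z_e\in\{0,1\}$, and $Z_e=Z$ for every $e$ outside a fixed largest $C$-free subgraph of $G$. So $\sum_e(Z-Z_e)^2\le Z$, and Lemma~\ref{lem:ES} gives ${\rm Var}(Z)\le\E Z$. As $\E Z\to\infty$, Chebyshev's inequality shows that $Z\geq\E Z/2$ a.a.s.
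\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Apply Proposition~\ref{prop:transfer} with $s=1/g$, for which $\frac s{2\ell+s}=\frac1{2\ell g+1}$. For $\ell=2$, use the values of $s$ from Proposition~\ref{prop:five}. As $\eps\to0$, the exponent $\frac s{4+s}$ tends to $\frac1{14r-19}$.
\end{proof}

\subsection{The upper bound on the gap}

We build an odd closed walk by joining one vertex to two vertices of an edge. This idea comes from the work of Gishboliner, Shapira and Wigderson~\cite{GSW} and of Mubayi and Solymosi~\cite{MSo}. The next proposition completes the proof of Theorem~\ref{thm:gap}.

\begin{proposition}
For $\ell\geq2$, every nonempty $r$-graph $H$ satisfies $t_C(H)\geq\rho(H)^{k+\frac1{(r-1)\ell-1}}$.
\end{proposition}

\begin{proof}
Let $N=v(H)$ and $\rho=\rho(H)$, and let $(X_1,\dots,X_r)$ be a uniformly random ordered edge of $H$. Put
$$h_i=\Ent(X_1,\dots,X_i),\qquad I=\Inf(X_1;X_2),\qquad J=\Inf(X_1;X_2\mid X_3).$$
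By symmetry, $I=2h_1-h_2$ and $\Inf(X_3;X_1,X_2)=I+J$. Since $h_r=\log(\rho N^r)$ and $h_1\le\log N$,
\begin{equation}\label{eq:total}
\log(1/\rho)\geq rh_1-h_r=\sum_{i=2}^r\Inf(X_i;X_1,\dots,X_{i-1})\geq(r-1)I+(r-2)J.
\end{equation}

Let $W_0,W_1,\dots$ be the stationary Markov chain in which consecutive terms are distributed as $(X_1,X_2)$. Put $I_j=\Inf(W_0;W_j)$. Then $I_j-I_{j+1}=\Inf(W_0;W_j\mid W_{j+1})$. By stationarity and the data processing inequality, this difference is nonincreasing in $j$. Hence $I_{\ell-1}-I_\ell\le I/(\ell-1)$.

Put $w=W_0$ and $a=W_{\ell-1}$. Given $a$, sample $(b,c)$ independently of $w$, so that $(a,b,c)$ is distributed as $(X_1,X_2,X_3)$. Both $(w,b)$ and $(w,c)$ are then distributed as $(W_0,W_\ell)$. Let $\theta=\Inf(w;b\mid c)$. Data processing gives
$$\theta=\Inf(w;b,c)-\Inf(w;c)\le I_{\ell-1}-I_\ell\le\frac I{\ell-1}\qquad\text{and}\qquad\theta\le\Inf(a;b\mid c)=J.$$
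Together with~\eqref{eq:total}, this shows that
\begin{equation}\label{eq:theta}
\log(1/\rho)\geq\big((r-1)\ell-1\big)\theta.
\end{equation}

Given $(w,b,c)$, sample two independent walks of length $\ell$, one from $w$ to $b$ and one from $w$ to $c$. Each has the law of $(W_0,\dots,W_\ell)$ conditioned on its endpoints. Together with the pair $bc$, they form a closed walk of length $k$ in which every consecutive pair is distributed as $(X_1,X_2)$. We have
$$\Ent(w,b,c)=3h_1-I_\ell-I-\theta,\qquad\Ent(W_0,\dots,W_\ell\mid W_0,W_\ell)=\ell(h_1-I)-h_1+I_\ell.$$
So the closed walk has entropy $k(h_1-I)+I_\ell-\theta\geq k(h_2-h_1)-\theta$.

Extend each of its $k$ pairs independently to a random ordered edge, which adds $k(h_r-h_2)$ to the entropy. The result is a random homomorphism from $C$ to $H$. Therefore
$$\log\hom(C,H)\geq k(h_r-h_1)-\theta\geq k\log(\rho N^{r-1})-\theta.$$
Thus $t_C(H)\geq\rho^ke^{-\theta}$, and~\eqref{eq:theta} finishes the proof.
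\end{proof}

\section{Concluding remarks}

We have not determined $s(C_{2\ell+1}^{(r)})$ exactly, and Theorem~\ref{thm:random} is only a lower bound. So the random Tur\'an problem for odd linear cycles remains open. Theorem~\ref{thm:gap} does show that no other choice of $H$ in the argument of Proposition~\ref{prop:transfer} can raise the exponent of $p/p_0$ by more than a factor of $12/5$.

The loss in the general construction comes from one coordinate, the norm $x^{1+q^h}$, which multiplies the number of vertices by $d^{1/2}$. For the five-cycle, Behrend's construction reduces this excess to $d^{1/3+o(1)}$, so the exponent $1/2$ is not a true barrier. Removing the excess altogether would make the upper bound in Theorem~\ref{thm:gap} tight.

\begin{problem}
For $r\geq3$ and $\ell\geq2$, are there linear $r$-graphs with arbitrarily large average degree $d$ and $d^{\ell+o(1)}$ vertices that admit only $d^{2\ell+o(1)}$ homomorphisms from $C_{2\ell+1}^{(r)}$?
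\end{problem}

A positive answer would follow from the girth conjecture stated in~\cite{SV}. The problem may be easier than that conjecture, since it allows short cycles.

\end{document}
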